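\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ub}{\bar u}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\renewcommand{\phi}{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Vanishing viscosity and traveling waves\\ at a crossroad with turning ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study degenerate convection-diffusion equations on a star graph, as a model of a crossroad where traffic splits in given proportions. We introduce node conditions that make the problem well posed, although in general it has no comparison principle. Our main result is that the hyperbolic junction models of Coclite--Garavello--Piccoli and of Holden--Risebro are vanishing viscosity limits of such problems, for any number of roads and arbitrary measurable densities. Conversely, every hyperbolic solution is obtained in this way, up to vanishing perturbations. For concave fluxes we also prove, under a non-degeneracy condition on the roads at capacity, that large solutions resolve into traveling waves, rarefactions and boundary layers. Finally, we construct fronts that cross the node without any algebraic relation among the coefficients.
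\end{abstract}

\section{Introduction}

Conservation of vehicles does not determine the flow through a road junction, and hyperbolic traffic models on networks need a further rule. The two classical rules are variational. Holden and Risebro \cite{HR} maximize a concave function of the fluxes at the node. Coclite, Garavello and Piccoli \cite{CGP} prescribe the fraction $\alpha_{i,j}$ of the vehicles of road $i$ that turn into road $j$, and maximize the total flux; see \cite{GP} for the Cauchy problem. On a single road, the admissible solutions are those selected by vanishing viscosity. It is natural to ask whether the junction rules can be derived in the same way.

For $m$ incoming roads $i$ and $n$ outgoing roads $j$, the diffusive model with turning ratios is
\begin{equation}\label{e:rho}
\rho_{h,t}+f_h(\rho_h)_x=\eps\left(D_h(\rho_h)\rho_{h,x}\right)_x,\qquad h=1,\ldots,m+n,
\end{equation}
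where $D_h$ may vanish at the extreme densities and the fluxes $q_h=f_h(\rho_h)-\eps D_h(\rho_h)\rho_{h,x}$ at the node satisfy
\begin{equation}\label{e:turn}
q_j=\sum_i\alpha_{i,j}\,q_i .
\end{equation}
Corli, di Ruvo, Malaguti and Rosini \cite{CDMR} characterized its traveling waves. They found that non-stationary waves require algebraic relations among fluxes, diffusivities and turning ratios. What happens to a front when these relations fail is a question about the Cauchy problem, for which the $n$ conditions \eqref{e:turn} are too few.

Vanishing viscosity on a star graph was studied in \cite{CG}, with continuous density at the node and no turning ratios. The limit was identified in \cite{ACD} by $L^1$-contraction. The theory of \cite{ACD} applies to order-preserving rules, and its authors point out that most traffic rules are not of this kind. For the rule of \cite{CGP}, the dependence on the data is not even Lipschitz in $L^1$. Under more general transmission conditions, it is proved in \cite{CD} that a subsequence converges to a weak solution. Linear fluxes are treated in \cite{GN}, where prescribed turning ratios are recovered in particular cases. The results for Hamilton--Jacobi equations \cite{IN,LS} rest on a comparison principle, and \cite{BN} concerns a regularization by buffers. We know of no previous viscous approximation that converges to the rule of \cite{CGP} at a general junction.

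We close \eqref{e:rho}--\eqref{e:turn} by letting the node maximize a concave function of the fluxes, minus tolls that depend on the adjacent densities. For example, let $f_h$ be concave with maximum at $\sigma_h$, and let $K_h'=D_h$. The $m$ missing conditions can then be taken as
\begin{equation}\label{e:explicit}
\delta\, q_i=\Big[1-B\big(K_i(\sigma_i)-K_i(\rho_i)\big)^+-B\sum_j\alpha_{i,j}\big(K_j(\rho_j)-K_j(\sigma_j)\big)^+\Big]^+,
\end{equation}
with $\delta$ small and $B$ large, both independent of $\eps$. We prove the following.
\begin{itemize}
\item The parabolic problem is well posed (Theorem \ref{t:cauchy}). As $\eps\to0$, densities and node fluxes converge strongly, along subsequences, to a hyperbolic solution that obeys the junction rule (Theorem \ref{t:vv}). For \eqref{e:explicit} this is exactly the rule of \cite{CGP} (Corollary \ref{c:rules}). Concavity of the fluxes is not needed.
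\item If vanishing perturbations are allowed, the limits are precisely all the hyperbolic solutions (Theorem \ref{t:converse}). Thus the viscous model imposes no further admissibility condition that is stable under perturbations.
\item For fixed $\eps$ and concave fluxes, solutions with large data converge uniformly to a pattern of traveling waves, rarefactions and layers (Theorem \ref{t:large}). This is a junction version of the theorem of Il'in and Oleinik \cite{IO}; see \cite{LMN} for a half-line, and \cite{CIPR} for decaying solutions that are continuous at the node.
\item Fronts crossing the node exist, as solutions defined for all $t\in\R$, with no algebraic condition (Theorem \ref{t:fronts}). For reaction-diffusion equations such solutions are constructed in \cite{JM}.
\end{itemize}
We make no claim of uniqueness for the hyperbolic problem. Also, Theorem \ref{t:large} needs a non-degeneracy condition when some road carries its maximal flux; without it we only prove convergence at the hyperbolic scale.

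In the proofs we compare each road separately with a family of stationary profiles. We then integrate the resulting inequalities against the derivative of the toll, which makes the sum of the node terms negative. Comparison with stationary solutions is the idea behind adapted entropies \cite{AP,ACD}. The description of an effective node condition by Godunov fluxes comes from \cite{AC,ACD,AS}. Utilities, prices and the associated passivity argument are borrowed from congestion control in communication networks \cite{KMT,WA}.

The paper is organized as follows. Section \ref{s:model} presents the model, and Section \ref{s:single} collects estimates for one road. Section \ref{s:vv} deals with vanishing viscosity and Section \ref{s:waves} with traveling waves. Sections \ref{s:rules} and \ref{s:quad} contain applications. The proofs that rely on smooth approximations are in Appendix \ref{s:app}.

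\section{The model}\label{s:model}

Let $\mathsf I=\{1,\ldots,m\}$, $\mathsf J=\{m+1,\ldots,m+n\}$ and $\mathsf H=\mathsf I\cup\mathsf J$. The density $\rho_h\in[0,1]$ is defined for $x\le0$ if $h\in\mathsf I$, and for $x\ge0$ if $h\in\mathsf J$. Our hypotheses on each road are:
\begin{itemize}
\item[(f)] $f_h\in C^2([0,1];\R_+)$ vanishes at $0$ and $1$ and is affine on no interval;
\item[(D)] $D_h\in C^2([0,1];\R_+)$ is positive in $(0,1)$.
\end{itemize}
It is convenient to count empty space on the incoming roads. We put $u_j=\rho_j$ and $u_i(t,x)=1-\rho_i(t,-x)$, and from now on write $f_i$, $D_i$ for $f_i(1-\cdot)$, $D_i(1-\cdot)$. This preserves (f), (D) and the node fluxes. With $K_h(u)=\int_0^uD_h$, all the equations become
\begin{equation}\label{e:u}
u_{h,t}+F_h[u_h]_x=0\quad\text{for }x>0,\qquad F_h[u]\doteq f_h(u)-\eps K_h(u)_x .
\end{equation}
We denote by $b(t)=u(t,0)$ and $q(t)=F[u](t,0)$ the vectors of densities and fluxes at the node.

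The allowed flux vectors form a cone $\cC$, generated by finitely many vectors $a\in\R_+^{m+n}$ with $\sum_{\mathsf I}a_i=\sum_{\mathsf J}a_j$. The main example is
\[
\cC_\alpha=\{q\in\R^{m+n}_+:\ \eqref{e:turn}\text{ holds}\},\qquad \alpha_{i,j}\ge0,\quad \sum_j\alpha_{i,j}=1 .
\]
Fix $M>\max_h\max f_h$ and let $\cC_M=\cC\cap[0,M]^{m+n}$. We choose a utility $U$ and tolls $p_h$ such that:
\begin{itemize}
\item[(U)] $U\in C^2([0,M]^{m+n})$ and $\big(\nabla U(q)-\nabla U(q')\big)\cdot(q-q')\le-\mu|q-q'|^2$ on $\cC_M$, for some $\mu>0$;
\item[(p)] $p_h(s)$ is a non-decreasing Lipschitz function of $K_h(s)$, $p_h(0)=0$, and $a_hp_h(1)>\max_{\cC_M}\nabla U\cdot a$ for every generator $a$ with $a_h>0$.
\end{itemize}
Hypotheses (f), (D), (U) and (p) are in force throughout. Writing $p(b)=(p_h(b_h))_{h\in\mathsf H}$, the node condition is
\begin{equation}\label{e:node}
q(t)=\Gamma\big(b(t)\big),\qquad \Gamma(b)\doteq\operatorname*{arg\,max}_{q\in\cC_M}\big\{U(q)-p(b)\cdot q\big\}.
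\end{equation}
In general it does not preserve order: under \eqref{e:explicit}, adding vehicles to one outgoing road can reduce the inflow of the others.

\begin{lemma}\label{l:gamma}
We have $\Gamma_h(b)=0$ if $b_h=1$. Moreover,
\begin{equation}\label{e:mono}
\big(p(b)-p(b')\big)\cdot\big(\Gamma(b)-\Gamma(b')\big)\le-\mu\,|\Gamma(b)-\Gamma(b')|^2,
\end{equation}
and consequently $|\Gamma(b)-\Gamma(b')|\le C\sum_h|K_h(b_h)-K_h(b_h')|$.
\end{lemma}
\begin{proof}
The vector $q=\Gamma(b)$ is characterized by
\begin{equation}\label{e:VI}
\big(\nabla U(q)-p(b)\big)\cdot(q'-q)\le0\qquad\text{for }q'\in\cC_M .
\end{equation}
Adding the inequalities for $b$ and $b'$ and using (U) gives \eqref{e:mono}. If $q_h>0$, then $q-\tau a\in\cC_M$ for some $\tau>0$ and some generator with $a_h>0$. When $b_h=1$, this choice of $q'$ contradicts (p).
\end{proof}

\begin{definition}\label{d:sol}
A {\em solution} of \eqref{e:u}--\eqref{e:node} is a function $u\in C([0,\infty);L^1_{\rm loc})$ with values in $[0,1]^{m+n}$ and with the following properties. It is continuous for $t>0$, $x\ge0$; each $K_h(u_h)_x$ is locally bounded there; and, with $q=\Gamma(b)$,
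\begin{equation}\label{e:weak}
\iint\big(u_h\omega_t+F_h[u_h]\,\omega_x\big)\,dx\,dt+\int q_h(t)\,\omega(t,0)\,dt=0
\end{equation}
for every $h\in\mathsf H$ and $\omega\in C_c^\infty\big((0,\infty)\times[0,\infty)\big)$.
\end{definition}

The node condition is invariant under dilations of $(t,x)$, so a fixed $\eps$ can be scaled to $1$. The next result is proved in Appendix \ref{s:app}.

\begin{theorem}\label{t:cauchy}
For every measurable $u_0:\R_+\to[0,1]^{m+n}$, problem \eqref{e:u}--\eqref{e:node} has exactly one solution with $u(0)=u_0$. The following holds, with constants independent of the data.
\begin{itemize}
\item[(i)] If $\eps=1$, then $|F_h[u_h]|\le C(1+t^{-1/2})$, and all solutions have a common modulus of continuity on $[1,\infty)\times[0,\infty)$.
\item[(ii)] If $\eps=1$, there is $\Lambda>0$ such that any two solutions satisfy
\[
\int_0^\infty|u-\tilde u|(t)\,e^{-\Lambda x}dx+\int_0^t|q-\tilde q|\le Ce^{Ct}\int_0^\infty|u_0-\tilde u_0|\,e^{-\Lambda x}dx .
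\]
\item[(iii)] If $\eta\in C^2$ is convex, $Q'=\eta'f_h'$ and $\Theta'=\eta'D_h$, then for $t,x>0$
\[
\eta(u_h)_t+Q(u_h)_x-\eps\Theta(u_h)_{xx}\le-C^{-1}\eps\,(\min\eta'')\,|K_h(u_h)_x|^2 .
\]
\end{itemize}
\end{theorem}

\section{Estimates for a single equation}\label{s:single}

Here, and whenever only one road is involved, we drop the index $h$. Outside $[0,1]$ we put $f=0$ and $D=1$.

We compare real-valued functions $u,v$ that have the regularity of Definition \ref{d:sol} and solve
\[
u_t+F[u]_x=\gamma,\qquad v_t+F[v]_x=\tilde\gamma,
\]
with sources that are locally integrable up to $x=0$. Their boundary values are $b,\tilde b$. Their boundary fluxes $q,\tilde q$ are bounded and are understood as in \eqref{e:weak}. Since $K$ is strictly increasing, the interior Kato inequality of Carrillo \cite{Car} applies to such weak solutions. It states that, if $\gamma\le\tilde\gamma$ a.e.\ on $\{u\ge v\}$, then
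\begin{equation}\label{e:carrillo}
\big((u-v)^+\big)_t+J_x\le0\quad\text{for }t,x>0,\qquad J\doteq\one_{u>v}\big(F[u]-F[v]\big).
\end{equation}
We need this inequality up to the boundary.

\begin{lemma}\label{l:kato}
Assume $\gamma\le\tilde\gamma$ a.e.\ on $\{u\ge v\}$, and let $w=(K(u)-K(v))^+$. For smooth $\omega\ge0$ vanishing for large $x$ we have, in the sense of distributions in $t$,
\begin{align}\label{e:kato}
\frac d{dt}\int_0^\infty(u-v)^+\omega\,dx\le{}&\one_{b>\tilde b}\,(q-\tilde q)\,\omega(t,0)+\eps\,(w\omega_x)(t,0)\\
&+\int_0^\infty\Big[(u-v)^+\omega_t+\one_{u>v}\big(f(u)-f(v)\big)\omega_x+\eps w\,\omega_{xx}\Big]dx .\nonumber
\end{align}
If $(u-v)^+$ is bounded, we may take $\omega=e^{-\Lambda x}$. If it is also integrable at the initial time, we may take $\omega$ equal to $1$ for large $x$.
\end{lemma}
\begin{proof}
Test \eqref{e:carrillo} with $\zeta(t)\,\omega\min\{x/\delta,1\}$, where $\zeta\ge0$. We must bound the mean $J_\delta(t)$ of $J$ over $(0,\delta)$ as $\delta\to0$. If $b(t)>\tilde b(t)$, then for small $\delta$ it equals the mean of $F[u]-F[v]$. By the weak formulation, these means converge weakly-$*$ to $q-\tilde q$, locally in $t>0$. If $b(t)\le\tilde b(t)$, then $w(t,0)=0$ and
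\[
J_\delta(t)\le C\sup_{(0,\delta)}(u-v)^+-\eps\,w(t,\delta)/\delta\le o(1).
\]
Fatou's lemma and an integration by parts of $w_x\omega_x$ give \eqref{e:kato}. Exponential weights are reached by truncation. Gronwall's lemma and the limit $\Lambda\to0$ show that integrability persists, and another truncation gives the last statement.
\end{proof}

For $s\in[0,1]$ and $\lambda\in\R$, let $\phi_{s,\lambda}$ solve
\begin{equation}\label{e:profile}
K(\phi)'=f(\phi)-\lambda\quad\text{for }x\ge0,\qquad\phi(0)=s .
\end{equation}
To be precise, $x=\int_s^{\phi}D/(f-\lambda)$ until a zero of $f-\lambda$ is reached, and $\phi$ is constant afterwards. This function is monotone and may leave $[0,1]$. The function $\phi_{s,\lambda}(x/\eps)$ is a stationary solution with flux $\lambda$. Its behavior at infinity is governed by the Godunov flux
\[
G(s,\ub)=\min_{[s,\ub]}f\quad\text{if }s\le\ub,\qquad G(s,\ub)=\max_{[\ub,s]}f\quad\text{if }s\ge\ub .
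\]
The map $s\mapsto G(s,\ub)$ is continuous and non-decreasing, from $G(0,\ub)=0$ to
\[
G(1,\ub)=S(\ub)\doteq\max_{[\ub,1]}f .
\]
In traffic terms, $S$ is the supply of an outgoing road and the demand of an incoming one.

\begin{lemma}\label{l:profile}
If $\lambda<G(s,\ub)$, then $\phi_{s,\lambda}(\infty)>\ub$. If $\lambda>G(s,\ub)$, then $\phi_{s,\lambda}(\infty)<\ub$.
\end{lemma}
\begin{proof}
Let $\lambda<G(s,\ub)$. If $s\le\ub$, then $f>\lambda$ on $[s,\ub]$, so $\phi$ increases beyond $\ub$. If $s>\ub$, then $f>\lambda$ near some point of $[\ub,s]$, and a decreasing solution cannot enter this neighborhood. The second statement is symmetric.
\end{proof}

The last estimate, proved in Appendix \ref{s:app}, will reduce the equation to an ordinary differential equation for large times.

\begin{proposition}\label{p:scaling}
Let $\eps=1$, and let $u$ be a component of a solution. Assume that $u_0(x)$ and $q(t)$ have limits at infinity, and set $N(t,x)=\int_0^tq-\int_0^xu(t,\cdot)$. Then
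\[
\lim_{t\to\infty}\ \operatorname*{ess\,sup}_{x>0}\ \frac{\big|\,tF[u]-xu-N\,\big|}{t+x}=0 .
\]
\end{proposition}

\section{Vanishing viscosity in a network}\label{s:vv}

\subsection{The Riemann solver}

Fix $\ub\in[0,1]^{m+n}$ and write $G_h(s)=G_h(s,\ub_h)$. Part (ii) of the next lemma is our substitute for $L^1$-contraction.

\begin{lemma}\label{l:solver}
\begin{itemize}
\item[(i)] There is $s^*\in[0,1]^{m+n}$ such that $\Gamma_h(s^*)=G_h(s_h^*)$ for all $h$. The vector $\cR(\ub)\doteq\Gamma(s^*)$ does not depend on the choice of $s^*$.
\item[(ii)] Let $\nu$ be a probability measure on $[0,1]^{m+n}$. Assume that, for every $h$ and for a dense set of $s\in(0,1)$,
\begin{equation}\label{e:kinetic}
\int_{b_h>s}\big(\Gamma_h(b)-G_h(s)\big)\,d\nu\ge0,\qquad\int_{b_h<s}\big(G_h(s)-\Gamma_h(b)\big)\,d\nu\ge0 .
\end{equation}
Then $\Gamma(b)=\cR(\ub)$ for $\nu$-a.e.\ $b$.
\end{itemize}
\end{lemma}
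\begin{proof}
The function $\Gamma_h(b)-G_h(b_h)$ is non-negative on the face $b_h=0$ and non-positive on the face $b_h=1$. Hence $s^*$ exists by the Poincar\'e--Miranda theorem. Put $q^*=\Gamma(s^*)$ and
\[
W(b)=\sum_h\int_{s_h^*}^{b_h}\big(G_h(s)-\Gamma_h(b)\big)\,dp_h(s).
\]
By \eqref{e:mono} and the monotonicity of $G_h$,
\[
W(b)=-\big(p(b)-p(s^*)\big)\cdot\big(\Gamma(b)-q^*\big)+\sum_h\int_{s_h^*}^{b_h}(G_h-q_h^*)\,dp_h\ \ge\ \mu\,|\Gamma(b)-q^*|^2 .
\]
If $b$ is another solution of the system in (i), then $W(b)\le0$ by the definition of $W$. This proves (i).

By one-sided limits, \eqref{e:kinetic} holds for all $s\in(0,1)$. Integrate the first inequality over $(s_h^*,1)$ and the second over $(0,s_h^*)$ with respect to $dp_h(s)$, and sum over $h$. The result is $\int W\,d\nu\le0$, which proves (ii).
\end{proof}

\begin{proposition}\label{p:max}
Assume that for each $h$ there is $\sigma_h<1$ such that $f_h$ is non-increasing on $[\sigma_h,1]$ and $p_h=0$ on $[0,\sigma_h]$. Then $\cR(\ub)$ is the maximizer of $U$ on
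\[
\mathcal P(\ub)\doteq\{q\in\cC:\ q_h\le S_h(\ub_h)\text{ for all }h\}.
\]
\end{proposition}
\begin{proof}
Clearly $q^*=\cR(\ub)$ belongs to $\mathcal P(\ub)$. If $p_h(s_h^*)>0$, then $s_h^*>\sigma_h$, and so $q_h^*=G_h(s_h^*)=S_h(\ub_h)$. For $q\in\mathcal P(\ub)$ we conclude from \eqref{e:node} that $U(q)-U(q^*)\le p(s^*)\cdot(q-q^*)\le0$.
\end{proof}

\subsection{Convergence}

We use two known properties of bounded Kruzhkov entropy solutions \cite{Kru} of $u_t+f(u)_x=0$ in the open quarter plane, with given initial datum. They belong to $C([0,\infty);L^1_{\rm loc})$ \cite{CaG}. Under (f) they have a strong trace: $u(\cdot,x)\to\ub$ in $L^1_{\rm loc}$ as $x\to0$ outside a null set \cite{Pan}.

\begin{definition}
An {\em $\cR$-solution} is a function $u$ with values in $[0,1]^{m+n}$ whose components are entropy solutions of $u_{h,t}+f_h(u_h)_x=0$ and whose traces satisfy
\begin{equation}\label{e:germ}
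f_h\big(\ub_h(t)\big)=\cR_h\big(\ub(t)\big)\qquad\text{for a.e.\ }t>0,\ h\in\mathsf H .
\end{equation}
\end{definition}

Let $\|v\|=\sum_h\int_0^\infty|v_h|e^{-x}dx$. An {\em approximate solution} of \eqref{e:u}--\eqref{e:node} is a solution that is restarted from new data at finitely many times $t_k>0$. Its {\em defect} is $\sum_k\|u(t_k)-u(t_k^-)\|$. In particular, solutions are approximate solutions with zero defect.

We can now state the main result of the paper.

\begin{theorem}\label{t:vv}
Let $u^\eps$, for a sequence $\eps\to0$, be solutions of \eqref{e:u}--\eqref{e:node}, or approximate solutions whose defects tend to $0$. Assume $\|u^\eps(0)-u_0\|\to0$. Then there is an $\cR$-solution $u$ with datum $u_0$ such that, along a subsequence and for every $T$,
\[
\sup_{t\le T}\|u^\eps(t)-u(t)\|+\sum_h\int_0^T\big|q_h^\eps-f_h(\ub_h)\big|\,dt\to0 .
\]
\end{theorem}
\begin{proof}
The restarts add to each relation below a term bounded by a multiple of the defect. We omit these terms.

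\emph{Compactness.} Theorem \ref{t:cauchy}(iii) with $\eta=u^2$ bounds $\sqrt\eps\,K(u^\eps)_x$ in $L^2_{\rm loc}$. Hence $\eps\Theta(u^\eps)_x=\eps\eta'(u^\eps)K(u^\eps)_x$ tends to $0$ in $L^2_{\rm loc}$ for every $\eta\in C^2$. For convex $\eta$, the left-hand side of (iii) is non-positive and bounded in distributions, hence locally bounded as a measure. By Murat's lemma, $\eta(u^\eps)_t+Q(u^\eps)_x$ is precompact in $H^{-1}_{\rm loc}$ for all $\eta\in C^2$. Since $f$ is affine on no interval, Tartar's theorem gives a subsequence converging a.e.; see \cite{Daf} for both results. The limit $u$ is an entropy solution with datum $u_0$ on each road.

If $t_\eps\to t$, the equation gives $u^\eps(t_\eps)\rightharpoonup u(t)$. For $0\le\chi\in C_c^\infty(0,\infty)$ and $t'\le t_\eps$, inequality (iii) gives
\[
\int\chi\,u^\eps(t_\eps)^2\le\int\chi\,u^\eps(t')^2+C(t_\eps-t').
\]
Let $\eps\to0$, and then $t'\uparrow t$ through times of strong convergence; if $t=0$, take $t'=0$. We find that $u^\eps(t_\eps)\to u(t)$ strongly. So the convergence is locally uniform in time.

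\emph{The node.} After a further extraction, $b^\eps$ generates a Young measure $\nu_t$. Fix a countable dense set $\Sigma\subset(0,1)$ such that $\{b_h=s\}$ is negligible for $\nu_t\,dt$ whenever $s\in\Sigma$ and $h\in\mathsf H$.

Fix a road, $s\in\Sigma$, and a rational $\lambda$ such that $k\doteq\min\{\phi_{s,\lambda}(\infty),1\}>0$. Apply Lemma \ref{l:kato} to $u^\eps$ and $\phi_{s,\lambda}(x/\eps)$, with a cut-off $\chi(x)$ equal to $1$ near $0$. For $0\le\zeta\in C_c^\infty(0,\infty)$ we get in the limit
\[
\int\zeta\int_{b_h>s}(\Gamma_h-\lambda)\,d\nu_t\,dt\ge-\iint\Big[(u-k)^+\zeta'\chi+\one_{u>k}\big(f(u)-f(k)\big)\zeta\chi'\Big]dx\,dt .
\]
Shrinking the support of $\chi$ to $\{0\}$, we obtain for a.e.\ $t$
\[
\int_{b_h>s}(\Gamma_h-\lambda)\,d\nu_t\ge\one_{\ub_h(t)>k}\Big(f_h\big(\ub_h(t)\big)-f_h(k)\Big).
\]
Outside one null set of times, this holds for all the countably many pairs $(s,\lambda)$. By Lemma \ref{l:profile}, every rational $\lambda<G_h(s,\ub_h(t))$ is allowed and makes the right-hand side zero. Letting $\lambda\uparrow G_h(s,\ub_h(t))$ gives the first inequality in \eqref{e:kinetic} for $\nu_t$ and $\ub(t)$. The second one follows by exchanging the roles of the solution and the profile.

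By Lemma \ref{l:solver}, the Young measure of $q^\eps=\Gamma(b^\eps)$ is the Dirac mass at $\cR(\ub(t))$. Thus $q^\eps\to\cR(\ub)$ in $L^1(0,T)$. On the other hand, passing to the limit in \eqref{e:weak} shows that $q_h^\eps\rightharpoonup f_h(\ub_h)$. This proves \eqref{e:germ}.
\end{proof}

For Riemann data no extraction is needed. Let $L=\max_h\max|f_h'|$.

\begin{proposition}\label{p:riemann}
Let $u^\eps$ be solutions with $\|u^\eps(0)-\ub\|\to0$ as $\eps\to0$, where $\ub$ is constant. Then $q^\eps\to\cR(\ub)$ and $u_h^\eps\to R_h(x/t)$ in the sense of Theorem \ref{t:vv}. Here $R_h$ is the restriction to $x>0$ of the entropy solution on the line with left and right states $s_h^*$ and $\ub_h$. If $f_h(\ub_h)=\cR_h(\ub)$, then $R_h\equiv\ub_h$.
\end{proposition}
\begin{proof}
Consider a subsequence as in the previous proof, and fix $T$. Let $\chi$ be a non-increasing cut-off equal to $1$ on $[0,LT+1]$. With $\omega=\chi(x+Lt)$, the first two terms of the last integral in \eqref{e:kato} have a non-positive sum. Hence, for $\lambda<G(s,\ub)$,
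\[
\int_0^T\one_{b^\eps>s}(q^\eps-\lambda)\,dt\ge-\int\big(u^\eps(0,x)-\phi_{s,\lambda}(x/\eps)\big)^+\chi\,dx-C\eps .
\]
The right-hand side tends to $0$ by Lemma \ref{l:profile}. Together with the symmetric bound, this shows that $T^{-1}\int_0^T\nu_t\,dt$ satisfies \eqref{e:kinetic}. Therefore $q^\eps\to\cR(\ub)$.

Two entropy solutions on the half-line with the same datum and the same trace of $f(u)$ coincide, because the boundary term in Kruzhkov's inequality vanishes. The function $R_h$ has boundary flux $G_h(s_h^*)=\cR_h(\ub)$, and the remaining statements follow.
\end{proof}

\subsection{The converse}

\begin{theorem}\label{t:converse}
A function is an $\cR$-solution if and only if it is a limit as in Theorem \ref{t:vv} of approximate solutions whose viscosities and defects tend to $0$.
\end{theorem}
\begin{proof}
Only the ``only if'' part remains. Let $u$ be an $\cR$-solution, let $\mathcal S^\eps_\tau$ be the solution operator of \eqref{e:u}--\eqref{e:node}, and set
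\[
e(t,\tau)=\limsup_{\eps\to0}\|\mathcal S_\tau^\eps u(t)-u(t+\tau)\| .
\]
By Theorem \ref{t:vv} and the finite speed of propagation of entropy solutions, the region $x>L\tau$ does not contribute to this limit. In particular $e(t,\tau)\le C\tau$.

By the strong trace property and the continuity of translations in $L^1$, there is a sequence $\tau_k\to0$ such that, for a.e.\ $t$,
\[
\|u(t,\tau_k\,\cdot)-\ub(t)\|+\|u(t+\tau_k,\tau_k\,\cdot)-\ub(t)\|\to0 .
\]
Fix such a $t$ at which \eqref{e:germ} holds, and any sequence $\eps_k=o(\tau_k)$. After dilation by $\tau_k$, the solutions with viscosity $\eps_k$ and datum $u(t)$ satisfy the hypotheses of Proposition \ref{p:riemann}. They therefore converge to the constant $\ub(t)$. It follows that $e(t,\tau_k)=o(\tau_k)$.

Let $T,\delta>0$. By Vitali's covering theorem, all of $[0,T]$ but a set of measure $\delta$ is covered by finitely many disjoint intervals $[t,t+\tau]\subset[0,T]$ with $\tau\le\delta$ and $e(t,\tau)\le\delta\tau$. Start the viscous problem from $u(0)$, and restart it from $u$ at each endpoint of these intervals. As $\eps\to0$, the defect has upper limit at most $(T+C)\delta$. The distance from $u$ at any time $t\le T$ has upper limit at most $C\delta$. Take $T=\delta^{-1/2}\to\infty$ and a diagonal sequence. It converges to $u$ in $L^1_{\rm loc}$, hence also in the sense of Theorem \ref{t:vv}.
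\end{proof}

\section{Traveling waves in a network}\label{s:waves}

In this section $\eps=1$ and $f_h''<0$ on $[0,1]$. We denote by $\sigma_h$ the maximum point of $f_h$, so that $G(s,\ub)=\min\{f(\min\{s,\sigma\}),S(\ub)\}$.

Any two states $\ell<\ub$ are joined by a traveling wave $\psi(x-ct)$, unique up to shifts \cite[Theorem 3.2]{CDMR}. Its speed $c$ is the slope of the chord of $f$ between these states, and
\begin{equation}\label{e:front}
K(\psi)'=f(\psi)-f(\ell)-c(\psi-\ell).
\end{equation}
The profile reaches an end state at a finite point if $D$ vanishes at that state.

\subsection{Large-time behavior}

We consider data such that
\begin{equation}\label{e:data}
u_0-\ub\in L^1(\R_+),\qquad\lim_{x\to\infty}u_0(x)=\ub .
\end{equation}
Let $q^*=\cR(\ub)=\Gamma(s^*)$. By dilation, Proposition \ref{p:riemann} gives, as $t\to\infty$,
\begin{equation}\label{e:selfsim}
\frac1t\int_0^t|q-q^*|\to0,\qquad u_h(t,t\,\cdot)\to R_h\quad\text{in }L^1_{\rm loc}([0,\infty)).
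\end{equation}
Let $\ell_h\le\sigma_h\le r_h$ be the solutions of $f_h=q_h^*$. We call a road {\em saturated} if $q^*=S(\ub)$, and {\em at capacity} if $q^*=f(\sigma)$. There are three possibilities:
\begin{itemize}
\item the road is not saturated, and then $s^*=\ell<\sigma$ and $\ub<r$;
\item it is saturated but not at capacity, and then $s^*\ge\ell$ and $\ub=r>\sigma$;
\item it is at capacity, hence saturated, and then $\ub\le\sigma\le s^*$.
\end{itemize}
In each case $R$ is the restriction to $x>0$ of the shock or rarefaction from $\ell$ to $\ub$. We require that the flux of a road at capacity can be varied independently of the other saturated roads:
\begin{itemize}
\item[(ND)] for every road $h$ at capacity there is $z\in\R^{m+n}$ with $q^*\pm z\in\cC$, $z_h\ne0$, and $z_k=0$ on all the other saturated roads $k$.
\end{itemize}
This condition is void when no road is at capacity.

\begin{theorem}\label{t:large}
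Assume \eqref{e:data} and {\rm(ND)}. Then $q-q^*\in L^2(0,\infty)$ and $q(t)\to q^*$. On each road,
\[
\lim_{t\to\infty}\ \sup_{x\ge0}|u(t,x)-\Phi(t,x)|=0,
\]
where $\Phi$ is as follows.
\begin{itemize}
\item[(i)] If $\ell<\ub<r$, then $\Phi=\psi(x-X(t))$, where $\psi$ is the profile from $\ell$ to $\ub$ and $X(t)/t$ tends to its speed $c>0$.
\item[(ii)] If $\ell<\ub=r$, then for each $t$ the function $\Phi(t,\cdot)$ is a stationary profile with flux $q^*$, values in $[\ell,1]$ and limit $\ub$.
\item[(iii)] If $\ub\le\ell<\sigma$, then $\Phi=R(x/t)$.
\item[(iv)] If $\ell=\sigma$, then $\Phi=R(x/t)+\phi_{s(t),q^*}(x)-\sigma$, where $s(t)=\max\{b(t),\sigma\}$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of the convergence of $q$]
Put $\lambda(s)=q^*$ on saturated roads, and $\lambda(s)=\frac12(q^*+G(s,\ub))$ on the others. For $s\in(0,1)$ and $T>0$ define
\[
I(s)=\int_0^T\one_{b>s}\big(q-\lambda(s)\big)dt\ \text{ if }s>s^*,\qquad I(s)=\int_0^T\one_{b<s}\big(\lambda(s)-q\big)dt\ \text{ if }s<s^* .
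\]

\emph{Step 1.} Unless the road is at capacity and $s<s^*$, we claim that
\begin{equation}\label{e:I1}
I(s)\ge-C\big(1+\big|\log|s-\ell|\big|\big),
\end{equation}
with $C$ independent of $T$. Let $\phi=\phi_{s,\lambda(s)}$. By Lemma \ref{l:kato} with $\omega=1$ and by \eqref{e:data}, it is enough to bound $\int(\ub-\phi)^+$ for $s>s^*$, and $\int(\phi-\ub)^+$ for $s<s^*$.

On a road at capacity, $s>s^*$ implies $\phi\ge\sigma\ge\ub$, and there is nothing to prove. On the other roads we have $|f(v)-q^*|\ge C^{-1}|v-\ell|\,|v-r|$, and there are three cases.
\begin{itemize}
\item Let $s<\ell$. Then $\lambda-f\ge\frac12(q^*-f)$ on $[0,s]$, so $\phi$ becomes negative within a distance $C\int_0^s(\ell-v)^{-1}dv$.
\item Let $s>\ell$ on an unsaturated road. If $s\ge\ub$, then $\phi\ge\ub$ by Lemma \ref{l:profile}. Otherwise $f-\lambda\ge\frac12(f-q^*)$ on $[s,\ub]$, so $\phi$ passes $\ub$ within a distance $C\int_s^{\ub}(v-\ell)^{-1}dv$.
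\item Let $s>\ell$ on a saturated road. Then $\int|\phi-\ub|\,dx=\int_s^r(r-v)D(v)|f(v)-q^*|^{-1}dv$.
\end{itemize}
Each bound is logarithmic, which proves \eqref{e:I1}.

\emph{Step 2.} Let the road be at capacity and $s<s^*$. We replace the stationary profile by a subsolution. Put $a(t)=(1+\vartheta t)^{-2/3}$ and define $v(t,x)\in(-q^*/a,s]$ by
\[
x=Y(t,v)\doteq\int_v^s\frac{D(w)\,dw}{q^*+a(t)w-f(w)} .
\]
Then $v(t,0)=s$, $F[v]=q^*+av$, $v_x\le0$, and
\[
v_t+F[v]_x=(a-Y_t)\,v_x\in L^1_{\rm loc} .
\]
On $[0,1]$ the denominator is at least $C^{-1}((w-\sigma)^2+a)$. Therefore, where $v\ge0$,
\[
Y_t\le C|a'|\,a^{-3/2}\le C\vartheta a .
\]
For small $\vartheta$, independent of $s$, the source is non-positive on $\{v\ge0\}\supset\{v\ge u\}$. Moreover $\int v(0,x)^+dx\le C$. Lemma \ref{l:kato}, applied to $(v-u)^+$, yields
\begin{equation}\label{e:I2}
I(s)\ge-C-\int_0^Ta(t)\,\one_{b<s}\,dt .
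\end{equation}

\emph{Step 3.} Write $\pi_h(t)=p_h(b_h(t))-p_h(s_h^*)$, and let $\sum'$ denote summation over the unsaturated roads. Then
\[
\sum_h\int_0^1I_h\,dp_h=\int_0^T\Big[\pi\cdot(q-q^*)-\frac12{\sum}'\int_{s_h^*}^{b_h}(G_h-q_h^*)\,dp_h\Big]dt .
\]
On an unsaturated road $|G(s,\ub)-q^*|\ge C^{-1}|s-s^*|$. Since $p_h$ is Lipschitz, the inner integral is at least $C^{-1}\pi_h^2$. Put $E=|q-q^*|^2+\sum'\pi_h^2$. From \eqref{e:mono}, \eqref{e:I1} and \eqref{e:I2} we deduce
\begin{equation}\label{e:energy}
\int_0^TE\,dt\le C+C\sum_{h\text{ at capacity}}\int_0^Ta\,|\pi_h|\,dt .
\end{equation}

Let $h$ be at capacity, and let $z$ be given by (ND). Since $\cC$ is polyhedral, there is $\tau>0$ such that $q\pm\tau z\in\cC_M$ whenever $q\in\cC$ and $|q-q^*|\le\tau$. For such $q=\Gamma(b)$, condition \eqref{e:VI} at $b$ and at $s^*$ gives
\[
\pi\cdot z=\big(\nabla U(q)-\nabla U(q^*)\big)\cdot z .
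\]
Hence $|\pi_h|\le C\sqrt E$. The same bound is trivial if $|q-q^*|>\tau$. As $a\in L^2$, inequality \eqref{e:energy} gives $E\in L^1(0,\infty)$. Finally, $q$ is uniformly continuous for $t\ge1$, so $q(t)\to q^*$.
\end{proof}

\begin{proof}[Proof of the convergence of $u$]
Proposition \ref{p:scaling} now applies. Set
\[
g_y(v)=f(v)-f\big(R(y)\big)-y\big(v-R(y)\big).
\]
We have $f(R(y))-yR(y)=q^*-\int_0^yR$. Thus $g_y$ is continuous in $y$, also across a shock, and \eqref{e:selfsim} identifies the limit of $N/t$. We obtain
\begin{equation}\label{e:ode}
K(u)_x=g_{x/t}(u)+o(1)\qquad\text{as }t\to\infty,
\end{equation}
uniformly for bounded $x/t$. In particular, if $g_y(l)>0$, then for large $t$ the function $u(t,\cdot)$ {\em cannot cross the level $l$ downwards} while $x/t$ is near $y$.

It suffices to prove that $(u-\Phi)(t_k,x_k)\to0$ along a subsequence whenever $t_k\to\infty$ and $x_k/t_k\to y\in[0,\infty]$. By Theorem \ref{t:cauchy}(i), $N=-\int_0^xu_0+O(t)$. So, if $y=\infty$, Proposition \ref{p:scaling} gives $u(t_k,x_k)\to\ub$. If $y<\infty$, we may assume that $u(t_k,x_k+\cdot)$ converges locally uniformly to a bounded solution $w$ of $K(w)'=g_y(w)$. It is defined on $\R_+$ at least, and on $\R$ if $x_k\to\infty$.

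\emph{Points away from shocks.} In cases (i) and (ii) suppose $y\ne c$, where $c=0$ in case (ii). The function $g_y$ is strictly concave and vanishes at $R(y)$.

Let $f'(R(y))>y$. Then $g_y<0$ below $R(y)$, and boundedness on $\R_+$ forces $w\ge R(y)$. If $w(0)>R(y)$, choose $l\in(R(y),w(0))$ with $g_y(l)>0$. Then $u(t_k,\cdot)\ge l$ on $[x_k,(y+\tau)t_k]$ for some $\tau>0$, which contradicts \eqref{e:selfsim}. So $w(0)=R(y)$.

If $f'(R(y))<y$, then $y>0$, and the same argument applies towards the left with reversed inequalities. If $f'(R(y))=y$ and $x_k\to\infty$, then $w\equiv R(y)$, because $R(y)$ is the only zero of $g_y\le0$.

What is left is case (iv) with $x_k$ bounded. Here any limit $w$ of $u(t_k,\cdot)$ solves $K(w)'=f(w)-f(\sigma)$ on $\R_+$. Hence $w\ge\sigma$ and $w=\phi_{w(0),q^*}$. Since $\phi_{s,q^*}(x)\to\sigma$ as $x\to\infty$, uniformly in $s\in[\sigma,1]$, statements (iii) and (iv) follow.

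\emph{Shocks.} In cases (i) and (ii), let $X(t)$ be the first point where $u(t,\cdot)\ge\frac12(\ell+\ub)$. The previous step shows that $X(t)/t\to c$. Let $\Phi(t,\cdot)$ be the solution of $K(\Phi)'=g_c(\Phi)$ on $\R_+$, with values in $[\ell,1]$, that equals $u(t,\cdot)$ at $X(t)$. It is unique, by quadrature and the sign of $g_c$. It is a shift of the profile \eqref{e:front} if $X(t)>0$.

Only the case $y=c$ remains. Since $g_c<0$ outside $[\ell,\ub]$, every limit $w$ satisfies $w\ge\ell$, and also $w\le\ub$ if $x_k\to\infty$. By the uniqueness just mentioned, $u-\Phi\to0$ at bounded distances from $X(t)$. Suppose $x_k-X(t_k)\to\infty$. Then $u(t_k,\cdot)$ exceeds any given $l\in(\ell,\ub)$ at a bounded distance from $X(t_k)$, and cannot cross $l$ downwards before $x_k$. So $u$ and $\Phi$ both tend to $\ub$ at $(t_k,x_k)$. In the same way, both tend to $\ell$ if $x_k-X(t_k)\to-\infty$.
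\end{proof}

\subsection{Fronts crossing the node}

We now prescribe the waves that approach the node in the remote past.

\begin{theorem}\label{t:fronts}
Let $\phi$ be a stationary solution of \eqref{e:u}--\eqref{e:node} with fluxes $0<q_h^0<\max f_h$, and put $e_h=\phi_h(\infty)$. For each $h$, let $\psi_h(x-c_ht)$ be either the constant $e_h$ or a traveling wave with $\psi_h(-\infty)=e_h$ and $c_h<0$. Then there is a solution defined for all $t\in\R$ such that, for some $\kappa>0$,
\[
\big\|u_h(t)-\phi_h-\psi_h(\cdot-c_ht)+e_h\big\|_{L^1(\R_+)}=O(e^{\kappa t})\qquad\text{as }t\to-\infty .
\]
If $\ub=\psi(\infty)$ satisfies {\rm(ND)}, its behavior as $t\to\infty$ is given by Theorem \ref{t:large}.
\end{theorem}
\begin{proof}
In this proof $0<\ell<r<1$ are the solutions of $f=q^0$, $s^*=\phi(0)$ and $\phi_s=\phi_{s,q^0}$. The profiles $\phi_s$ are ordered in $s$. Either $e=r$ and $s^*>\ell$, or $\phi\equiv\ell$. For $s>\ell$, the profile $\phi_s$ exceeds $\frac12(\ell+r)$ within a distance $C(1+|\log(s-\ell)|)$, and then tends to $r$ exponentially. So, for small $\kappa$,
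\begin{equation}\label{e:tail}
|\phi_s(x)-r|\le Ce^{-\kappa x}(s-\ell)^{-1/2}.
\end{equation}
Below, $\kappa>0$ may be decreased from line to line.

Assign the speed $-1$ to constant waves, and let $\beta=\frac12\min|c_h|$ and $\Psi=\psi(x-ct)$. Let $\chi(t,x)=\chi_0(x+\beta t)$, where $\chi_0$ is smooth and decreases from $1$ to $0$ on $[0,1]$. The derivatives of $\chi$ are supported in $A_t=[\beta|t|,\beta|t|+1]$. There $|\phi-e|+|\Psi-e|\le Ce^{\kappa t}$ for $t<0$.

For $\tau$ large and negative, let $u$ be the solution with datum $\chi\phi+(1-\chi)\Psi$ at time $\tau$. All constants below are independent of $\tau$. Set
\[
d(t)=\sum_h\int_0^\infty\big[\chi|u_h-\phi_h|+(1-\chi)|u_h-\Psi_h|\big]dx .
\]
We apply Lemma \ref{l:kato} with the weights $\chi$ and $1-\chi$. The terms containing derivatives of $\chi$ cancel up to $C\sup_{A_t}|\phi-\Psi|$, so that
\begin{equation}\label{e:d}
d'\le C|q-q^0|+Ce^{\kappa t},\qquad d(\tau)\le Ce^{\kappa\tau}.
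\end{equation}
Theorem \ref{t:cauchy}(ii), applied to $u$ and $\phi$, gives $\int_\tau^{\tau+1}|q-q^0|\le Ce^{\kappa\tau}$. Hence $d(\tau+1)\le Ce^{\kappa\tau}$.

By Theorem \ref{t:cauchy}(i), there are $d_0>0$ and $t_0<0$ with this property: if $\tau+1\le t\le t_0$ and $d(t)\le d_0$, then $u\le r$ on $A_t$ for every road with $e=\ell$. Consider an interval starting at $\tau+1$ on which these conditions hold. Define
\[
E_s=\begin{cases}
\int(\phi_s-u)^+&\text{if }s<s^*,\\[2pt]
\int\chi(u-\phi_s)^+&\text{if }s>s^*,\ e=\ell,\\[2pt]
\int\big[\chi(u-\phi_s)^++(1-\chi)(u-\Psi)^+\big]&\text{if }s>s^*,\ e=r .
\end{cases}
\]
The ordering of the profiles and the inequality $\Psi\ge e$ give $E_s(\tau+1)\le Ce^{\kappa\tau}$. By Lemma \ref{l:kato}, $E_s'\le\one_{b<s}(q^0-q)$ in the first case. In the other two cases,
\[
E_s'\le\one_{b>s}(q-q^0)+C\sup_{A_t}|\phi_s-r|+Ce^{\kappa t}.
\]
Integrate in time and with respect to $dp_h(s)$, and sum over $h$. By \eqref{e:mono} and \eqref{e:tail},
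\[
\mu\int_{\tau+1}^t|q-q^0|^2\le Ce^{\kappa t}.
\]
The Cauchy--Schwarz inequality on unit intervals and \eqref{e:d} now give $d(t)\le Ce^{\kappa t/2}$.

Decrease $t_0$ so that this bound is below $d_0/2$. Since $d'$ is bounded above, a continuation argument shows that the bound holds on all of $[\tau+1,t_0]$. Let $\tau\to-\infty$. By Theorem \ref{t:cauchy}(i), a subsequence converges locally uniformly to a solution on $\R\times\R_+$, and Fatou's lemma gives the estimate. For $t\le t_0$ the function $u(t)-\ub$ is integrable and uniformly continuous, so it satisfies \eqref{e:data}.
\end{proof}

\section{Application to the classical junction rules}\label{s:rules}

Suppose that each $f_h$ is non-increasing on some interval $[\sigma_h,1]$ with $\sigma_h<1$, as is the case for concave fluxes. The tolls
\begin{equation}\label{e:toll}
p_h(s)=B\big(K_h(s)-K_h(\sigma_h)\big)^+
\end{equation}
satisfy (p) for large $B$, and Proposition \ref{p:max} applies to them.

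\begin{corollary}\label{c:rules}
For arbitrary $m$, $n$ and diffusivities satisfying {\rm(D)}, Theorems \ref{t:vv} and \ref{t:converse} hold with $\cR$ equal to either of the following rules.
\begin{itemize}
\item[(i)] The Holden--Risebro rule, which maximizes $U=\sum_hg(q_h/\max f_h)$, with $g\in C^2([0,1])$ and $g''<0$, under conservation and the demand and supply constraints.
\item[(ii)] The Coclite--Garavello--Piccoli rule, which maximizes $\sum_iq_i$ under \eqref{e:turn} and the demand and supply constraints. Here $\cC=\cC_\alpha$ and $U=\sum_i(q_i-\frac\delta2q_i^2)$, for any sufficiently small fixed $\delta>0$. If the linear problem has several maximizers, the one with least $\sum_iq_i^2$ is selected.
\end{itemize}
\end{corollary}
\begin{proof}
For (i), extend $g$ to $\R_+$ with $g''<0$, and let $\cC$ be the cone of all non-negative vectors with $\sum_iq_i=\sum_jq_j$.

For (ii), let $q=\cR(\ub)$. Let $q'$ be the nearest maximizer of $\sum_iq_i$ on $\mathcal P(\ub)$, and put $\Delta=\sum_i(q_i'-q_i)\ge0$. Hoffman's lemma \cite{Hof} bounds the distance to a non-empty polyhedron by the violation of its constraints, with a constant that depends only on their coefficient matrix. It gives $|q-q'|\le C\Delta$, with $C$ independent of $\ub$ and $\delta$. Since $U(q)\ge U(q')$,
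\[
\Delta\le\frac\delta2\sum_i\big((q_i')^2-q_i^2\big)\le C\delta|q-q'|\le C\delta\Delta .
\]
Thus $\Delta=0$ for small $\delta$, for all $\ub$. The last statement follows because $q$ maximizes $U$.
\end{proof}

In case (ii), with concave fluxes and $M\ge m/\delta$, condition \eqref{e:node} in the original variables is \eqref{e:explicit}.

\section{Application to a diverge with quadratic fluxes}\label{s:quad}

Let $m=1$, $\alpha_{1,j}>0$ and $f_h(\rho)=v_h\rho(1-\rho)$. For constant diffusivities, \eqref{e:rho}--\eqref{e:turn} has a non-stationary traveling wave only if $\alpha_{1,j}D_1/D_j=v_1/v_j$ for all $j$ \cite[Proposition 6.4]{CDMR}. We take instead arbitrary diffusivities satisfying (D), and impose \eqref{e:explicit} with $\delta v_1<4$.

Let $0\le\rho^-<\rho^+<1/2$ satisfy $\alpha_{1,j}f_1(\rho^+)<v_j/4$ for all $j$. Define $\rho_j^\pm<1/2$ by $f_j(\rho_j^\pm)=\alpha_{1,j}f_1(\rho^\pm)$. The constants $\rho_j^+$, together with the profile $\phi_{s,f_1(\rho^+)}$ on the incoming road, form a stationary solution if $p_1(s)=1-\delta f_1(\rho^+)$. This value of $s$ exceeds $1/2$, so the profile tends to $1-\rho^+$.

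Theorem \ref{t:fronts} provides a solution in which the front with end states $\rho^-$ and $\rho^+$ arrives along the incoming road. As $t\to\infty$ we have $q_1^*=f_1(\rho^-)$, and no road is at capacity. By Theorem \ref{t:large}, each outgoing road carries the traveling wave from $\rho_j^-$ to $\rho_j^+$, with asymptotic speed $v_j(1-\rho_j^--\rho_j^+)$. This includes the sharp fronts that occur when $\rho^-=0$ and the diffusivities vanish at zero density. So the front is transmitted whether or not the relation of \cite{CDMR} holds. That relation is needed only for the profiles to keep their exact shape during the crossing.

\appendix
\section{Proofs of Theorem \ref{t:cauchy} and Proposition \ref{p:scaling}}\label{s:app}

We take $\eps=1$.

\emph{Approximation.} For $k\ge2$, let $f^k$ and $D^k-1/k$ be the Bernstein polynomials of degree $k$ of $f$ and $D$. They converge in $C^2$, are non-negative and keep the values at $0$ and $1$. Let $u_0^k$ be the mollification, at scale $1/k$, of the function equal to $1/2$ for $x<2/k$ and to $u_0$ elsewhere. Let $\chi_k$ decrease smoothly from $1$ to $0$ on $[1-1/k,1]$. We solve the regularized equations with the boundary fluxes
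\[
q_h^k(t)=\chi_k\big(u_h^k(t,0)\big)\,\beta_h^k(t).
\]
Here $\beta^k_h(t)$ is the average of $\Gamma_h(u^k(\cdot,0))$ over $(t-2/k,t-1/k)$ against a smooth kernel, and $\Gamma_h(u^k(\cdot,0))$ is replaced by $f_h^k(1/2)$ at negative times.

On successive time intervals of length $1/k$ these are uncoupled, uniformly parabolic scalar problems with smooth compatible data. By the classical theory \cite[Chapter V]{LSU}, they have smooth solutions with $u^k_x$ bounded on bounded time intervals. The constants $0$ and $1$ are a subsolution and a supersolution. By the strong maximum principle, $0<u^k<1$ for $t,x>0$.

We omit $k$ in the computations. Let
\[
\mathcal Lv=v_t+f'(u)v_x-\big(D(u)v_x\big)_x,\qquad\theta(u)=1-u\log u-(1-u)\log(1-u)\in[1,2].
\]
Then
\begin{equation}\label{e:L}
\mathcal Lu=0,\qquad\mathcal LF[u]=0,\qquad\mathcal L\theta(u)=H\doteq\frac{D(u)\,u_x^2}{u(1-u)}\ge\frac{4\,|K(u)_x|^2}{\max D}.
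\end{equation}
For fixed $k$ the coefficients of $\mathcal L$ are bounded, so the maximum principle applies to functions of at most linear growth.

\emph{The flux bound.} Let $A(t)=A_0(1+t^{-1/2})$ with $A_0\ge2M$. We have $|F|<A\theta(u)$ at $x=0$ and for small $t$. Where $|F|>A\theta(u)$, we have $|K(u)_x|\ge A/2$, and therefore
\[
\mathcal L\big(A\theta(u)\big)\ge-2|A'|+A^3/\max D>0
\]
for large $A_0$, independent of $k$. By the maximum principle, $|F|\le2A$.

It follows that, for $t\ge t_0>0$, the functions $K^k(u^k)$ are uniformly Lipschitz in $x$. The inverses of $K^k$ converge uniformly to $K^{-1}$, so the $u^k$ have a common modulus of continuity in $x$. The equation gives $\big|\int_x^{x+\delta}(u(t)-u(t'))\big|\le C|t-t'|$, and hence a common modulus in $t$.

\emph{Existence.} A subsequence converges to a function $u$, locally uniformly for $t>0$, $x\ge0$. Then $\beta^k\to\Gamma(b)$ locally uniformly. The same holds for $q^k$, because $\Gamma_h$ vanishes where $b_h=1$. This gives \eqref{e:weak} and (i). For smooth solutions the left-hand side of (iii) equals $-\eta''(u)D(u)u_x^2$, and (iii) follows by lower semicontinuity. The flux bound gives $u(t)\rightharpoonup u_0$ as $t\to0$. The entropy identity gives $\int\chi u(t)^2\le\int\chi u_0^2+Ct$ for $0\le\chi\in C_c^\infty(0,\infty)$, so this convergence is strong.

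\emph{Uniqueness.} Apply Lemma \ref{l:kato} to any two solutions, in both orders, with $\omega=e^{-\Lambda x}$. The node terms add up to at most
\[
\sum_h|q_h-\tilde q_h|-\Lambda\sum_h|K_h(b_h)-K_h(\tilde b_h)| .
\]
By Lemma \ref{l:gamma}, this is at most $-|q-\tilde q|$ for large $\Lambda$. Gronwall's lemma gives (ii), and Theorem \ref{t:cauchy} is proved.

\emph{Proof of Proposition \ref{p:scaling}.} For the approximations we have $N_t=F$ and $N_x=-u$. With $Z=tF-xu-N$, a direct computation gives
\[
\mathcal LZ=K(u)_x,\qquad\mathcal Lx=f'(u)-D'(u)u_x .
\]
Since $D\ge0$, Taylor's formula gives $|D'(u)|\le D(u)/\tau+C\tau$ for $0<\tau\le\min\{u,1-u\}$. Choosing $\tau=\min\{u,1-u,\sqrt{D(u)}\}$ and recalling that $D'$ is bounded, we get
\[
D'(u)^2\le\frac{C\,D(u)}{u(1-u)} .
\]
Together with \eqref{e:L}, this yields $|K(u)_x|+|D'(u)u_x|\le C\sqrt H$, uniformly in $k$.

Fix $\delta\in(0,1)$, let $C_1=1+\sup_k\max|(f^k)'|$, and set
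\[
V=\delta(x+C_1t)+A_\delta\,\theta(u).
\]
If $A_\delta\ge C^2/(4\delta)$, then
\[
\mathcal L(V\pm Z)\ge\delta-C\sqrt H+A_\delta H\ge0 .
\]
At $t=0$ we have $|Z|=\big|\int_0^x(u_0^k(y)-u_0^k(x))\,dy\big|\le\delta x+C_\delta$, uniformly in $k$, because $u_0$ has a limit at infinity. At $x=0$, the function $Z=tq^k-\int_0^tq^k$ converges to $tq-\int_0^tq$ uniformly on each interval $[0,T]$. Since $q$ has a limit, $|Z(t,0)|\le\delta t+C_\delta$ on $[0,T]$ for large $k$, with $C_\delta$ independent of $T$.

Take $A_\delta\ge C_\delta$. The maximum principle gives $|Z|\le V$ for $t\le T$. Letting $k\to\infty$ and then $T\to\infty$, we obtain
\[
\big|tF[u]-xu-N\big|\le\delta(x+C_1t)+2A_\delta\qquad\text{for all }t>0\text{ and a.e.\ }x>0 .
\]
Since $\delta$ is arbitrary, the proposition follows.\qed

\end{document}
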